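\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\crank}{\operatorname{crank}}
\newcommand{\birank}{\operatorname{birank}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\one}{\mathbf 1}
\setlist[enumerate]{label=\textnormal{(\arabic*)},leftmargin=*}

\title[Ranks, cranks, and affine characters]{Ranks, cranks, and characters of affine Lie algebras}
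\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank and the crank explain Ramanujan's congruences because their generating polynomials are divisible by cyclotomic polynomials. Stanton, and later Bringmann, Man, and Rolen, asked what structure lies behind the quotients. We prove a single two-variable identity which expresses these polynomials through the level one characters of the affine Lie algebra $\widehat{\mathfrak{sl}}_\ell$. It holds for the rank with $\ell=5,7$ and for the crank with $\ell=5,7,11$, on Ramanujan's progression and on $\frac{\ell-1}2$ further progressions modulo $\ell$. One quadratic inequality selects exactly these five cases. Dyson's rank conjectures, the Andrews--Garvan crank theorem, and Kolitsch's identities for colored Frobenius partitions all follow at once, and several of Ramanujan's crank polynomials turn out to be rational $q$-Catalan numbers. We deduce a combinatorial interpretation of the tail sums of Stanton's coefficients. For one of his quotients we also obtain an infinite product, which refines Ramanujan's formula for $\sum p(5n+4)q^n$ and shows that its coefficients count colored partitions.
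\end{abstract}

\maketitle

\section{Introduction and statement of results}

Much of the arithmetic theory of the partition function $p(n)$ grew out of Ramanujan's congruences
\[
p(5n+4)\equiv0\pmod 5,\qquad p(7n+5)\equiv0\pmod 7,\qquad p(11n+6)\equiv0\pmod{11}.
\]
Dyson \cite{Dyson} proposed to explain the first two by the \emph{rank} of a partition, which is the largest part minus the number of parts. Atkin and Swinnerton-Dyer \cite{ASD} proved his conjecture that the rank is equidistributed modulo $5$ and $7$ on these progressions. The rank fails modulo $11$, but the \emph{crank} of Andrews and Garvan \cite{AG,Garvan88} works for all three primes. The generating functions of the two statistics are
\begin{align*}
R(z;q)&:=\sum_{n\ge0}\rank_n(z)q^n=\sum_{n\ge0}\frac{q^{n^2}}{(zq;q)_n(z^{-1}q;q)_n},\\
C(z;q)&:=\sum_{n\ge0}\crank_n(z)q^n=\frac{(q;q)_\infty}{(zq;q)_\infty(z^{-1}q;q)_\infty},
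\end{align*}
where $(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$. The coefficient of $z^m$ in $\rank_n(z)$ or $\crank_n(z)$ counts the partitions of $n$ with rank or crank $m$, with the usual exception $\crank_1(z)=z-1+z^{-1}$. Both polynomials are zero for $n<0$.

For a prime $\ell\ge5$ we put
\[
h:=\frac{\ell-1}2,\qquad \delta:=\frac{\ell^2-1}{24},\qquad [\ell]:=z^{-h}+z^{1-h}+\dots+z^h.
\]
Ramanujan's progressions are $N\equiv-\delta\pmod\ell$, and equidistribution means that $[\ell]$ divides $\rank_N(z)$ or $\crank_N(z)$. Stanton \cite{Stanton} suggested studying the quotients. He first changed each statistic on the two partitions $(N)$ and $(1^N)$, replacing the ranks $\pm(N-1)$ by $\pm(N-2)$ and the cranks $\pm N$ by $\pm(N-\ell)$. He then conjectured the following.

\begin{theorem}[\cite{BGRT,BMR}]\label{thm:known}
Let $N\equiv-\delta\pmod\ell$.
\begin{enumerate}
\item The quotients by $[\ell]$ of the modified rank polynomials \textup($\ell=5,7$\textup) and of the modified crank polynomials \textup($\ell=5,7,11$\textup) have non-negative coefficients.
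\item The quotient of $\crank_{5n+4}(z)$ by $z^{-4}+z^{-2}+1+z^2+z^4$ is a Laurent polynomial with non-negative coefficients.
\end{enumerate}
\end{theorem}

Bringmann, Gomez, Rolen, and Tripp \cite{BGRT} proved the statements on cranks, using the unimodality theorem of Ji and Zang \cite{JZ}. Bringmann, Man, and Rolen \cite{BMR} settled the rank by proving its unimodality with the Circle Method. These proofs take the divisibility as an input and give no formula for the quotients. Question~1 of \cite{BMR} asks what the coefficients mean combinatorially, in the hope of finding the finer structure that Stanton was looking for.

Since then, Mao, Shi, and Zhu \cite{MSZ} have proved the log-concavity conjectures for ranks and cranks, and Xiong \cite{Xiong} has completed the solution of Stanton's problem on the $5$-core crank. Li, Lin, and Zang \cite{LLZ} have used the involution principle to construct $\ell$-cycles which permute the rank and crank classes modulo $\ell$. Like the known $\ell$-dissections \cite{ASD,Garvan88,Garvan19}, these cycles concern only the residues of the statistics.

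In this paper we determine the polynomials themselves, with $z$ a free variable. They are governed by the following series.

\begin{definition*}
A vector $v\in\Z^\ell$ is \emph{balanced} if its entries are distinct modulo $\ell$ and have sum zero. The basic example is $\rho:=(-h,\dots,h)$. For balanced $v$ and $0\le j\le h$ let
\[
\chi_j^v(z;q):=\frac1{(q;q)_\infty^{\ell-1}}\sum_{\substack{y\in\Z^\ell\\ y_1+\dots+y_\ell=j}}z^{v\cdot y}q^{\frac{|y|^2-j}2},
\qquad r_j:=\frac{j(\ell-j)}2-\delta.
\]
\end{definition*}

The series $\chi_j^v$ is the graded character of the level one module $L(\Lambda_j)$ of $\widehat{\mathfrak{sl}}_\ell$, evaluated at $\operatorname{diag}(z^{v_1},\dots,z^{v_\ell})$; see \cite[\S12.13]{Kac}. It does not depend on the order of the entries of $v$. Our main result is the following.

\begin{theorem}\label{thm:main}
In each case of Table~\ref{tab}, let $S(z;q)=\sum_n s_n(z)q^n$ be the generating function $R$ or $C$ of the statistic. Then for $0\le j\le h$ we have
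\begin{equation}\label{eq:main}
[\ell]\sum_{n\ge0}s_{\ell n+r_j}(z)q^n=C\big(z^\ell;q\big)\chi_j^v(z;q)-\one_{j=0}\,S\big(z^\ell;q^\ell\big).
\end{equation}
\end{theorem}

\begin{table}[ht]
\caption{The five cases.}\label{tab}
\begin{tabular}{lcll}
\toprule
statistic & $\ell$ & entries of $v$ & $r_0,\dots,r_h$\\
\midrule
rank & $5$ & $0,\pm1,\pm2$ & $-1,1,2$\\
rank & $7$ & $0,\pm1,\pm2,\pm3$ & $-2,1,3,4$\\
crank & $5$ & $0,\pm1,\pm3$ & $-1,1,2$\\
crank & $7$ & $0,\pm1,\pm2,\pm4$ & $-2,1,3,4$\\
crank & $11$ & $0,\pm1,\pm2,\pm3,\pm4,\pm5$ & $-5,0,4,7,9,10$\\
\bottomrule
\end{tabular}
\end{table}

The case $j=0$ is Ramanujan's progression. Dividing it by $[\ell]^2$ gives a closed formula for all five quotients in Theorem~\ref{thm:known}~(1), before modification.

The proof also shows where the list of primes comes from. It requires a balanced vector with $|v|^2=\ell(\ell-\kappa)$, where $\kappa=3$ for the rank and $\kappa=1$ for the crank. Every balanced vector has $|v|^2\ge|\rho|^2=\frac{\ell(\ell^2-1)}{12}$, and the resulting condition on $\ell$ is
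\[
(\ell-5)(\ell-7)\le0\quad\text{for the rank},\qquad (\ell-1)(\ell-11)\le0\quad\text{for the crank}.
\]

To state some special cases, let $c\phi_\ell(n)$ be the number of $\ell$-colored generalized Frobenius partitions of $n$, as defined by Andrews \cite{Andrews}. We write
\[
\gb\ell j:=\sum_{-h\le c_1<\dots<c_j\le h}z^{c_1+\dots+c_j}
\]
for the centered Gaussian binomial coefficient.

\begin{corollary}\label{cor}
The following hold in each case of Table~\ref{tab}.
\begin{enumerate}
\item The polynomial $s_{\ell n-\delta}(z)$ is divisible by $[\ell]$.
\item We have $c\phi_\ell(n)=\ell\,p(\ell n-\delta)+p(n/\ell)$, where $p(n/\ell):=0$ if $\ell\nmid n$.
\item If $v=\rho$ and $1\le j\le h$, then $s_{r_j}(z)$ is the rational $q$-Catalan number $\frac1{[\ell]}\gb\ell j$.
\end{enumerate}
\end{corollary}

Part (1) consists of Dyson's conjectures and the crank theorem. Part (2) is due to Kolitsch \cite{Kol1,Kol2}; see \cite{AN,CWY} for versions with an error term for other numbers of colors. Thus these classical results are the behavior of one identity at the primitive $\ell$-th roots of unity and at $z=1$. Part (3) accounts for several of the factorizations of crank polynomials in Ramanujan's lost notebook (see \cite{BCCL}).

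\begin{example*}
For $\ell=11$ and $j=5$, the crank on the $42$ partitions of $10$ is distributed like MacMahon's $q$-analogue of the Catalan number $42$. For $j=1$, the coefficient of $q$ in \eqref{eq:main} gives
\[
\rank_6(z)=\gb52+z^5-1+z^{-5},\qquad \crank_{11}(z)=\gb{11}2+z^{11}-1+z^{-11}.
\]
\end{example*}

Theorem~\ref{thm:main} has a purely combinatorial form, in which the factor $[\ell]$ is visible.

\begin{definition*}
An \emph{abacus} is a set $\mathcal A\subset\Z\times\{-h,\dots,h\}$ which differs in finitely many positions from $\mathcal A_0:=\{(i,c):i<0\}$. We call $(i,c)\in\mathcal A$ a \emph{bead} in row $i$ on runner $c$. The \emph{charge}, the \emph{size}, and the \emph{moment} of $\mathcal A$ are the values of
\[
\sum_{\mathcal A\setminus\mathcal A_0}f(i,c)-\sum_{\mathcal A_0\setminus\mathcal A}f(i,c)
\]
for $f=1$, $f=i$, and $f=c$, respectively. A row is \emph{mixed} if it is neither empty nor full.

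Put $c_0:=-h$ in the three cases with $v=\rho$, and $c_0:=1-h$ in the other two. A \emph{marked abacus} is an abacus with at least one mixed row, together with a chosen bead $(i,c_0)$. If its charge is $j$ and its moment is $\mu$, then its \emph{height} is $\ell(i+1)+\mu-j-h$.
\end{definition*}

By Corollary~\ref{cor}~(3), the polynomial $\frac1{[\ell]}\gb\ell k=\frac1{[\ell]}\gb{\ell}{\ell-k}$ has non-negative coefficients for $\ell\in\{5,7,11\}$ and $0<k<\ell$. Hence the $k$-element subsets of $\{-h,\dots,h\}$ can be split into \emph{strings}, each consisting of $\ell$ subsets with consecutive sums. Fix such a splitting for each $k$. In a marked abacus of charge zero there are at least two mixed rows. We call it \emph{central} if the first mixed row which does not contain the chosen bead is the middle member of its string.

\begin{theorem}\label{thm:abacus}
Fix a case of Table~\ref{tab} and $0\le j\le h$. Let $N=\ell n+r_j\ge2$ and $m\in\Z$. For the rank with $j=0$, assume that $\ell\nmid n$.
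\begin{enumerate}
\item The number of partitions of $N$ whose statistic is at least $m$ equals the number of marked abaci of charge $j$, size $n$, and height $m$.
\item Let $j=0$ and write $s_N(z)/[\ell]=\sum_ib_iz^i$. Then $\sum_{i\ge m}b_i$ is the number of central marked abaci of size $n$ and height $m$.
\end{enumerate}
\end{theorem}

In the excluded case there is an explicit correction term, given in \eqref{eq:marked}.

In two situations we can go beyond tail sums and make each coefficient visibly non-negative. The first is Theorem~\ref{thm:known}~(2). The second concerns the Hammond--Lewis birank \cite{HL} of $2$-colored partitions, whose generating function is
\[
B(z;q):=\sum_{n\ge0}\birank_n(z)q^n=\frac1{(z^{\pm1}q;q)_\infty}.
\]
Here and below, $(z^{\pm a}x;q)_\infty:=(z^ax;q)_\infty(z^{-a}x;q)_\infty$.

\begin{theorem}\label{thm:products}
\leavevmode
\begin{enumerate}
\item We have
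\begin{equation}\label{eq:product}
\sum_{n\ge0}\frac{\crank_{5n+4}(z)}{z^{-4}+z^{-2}+1+z^2+z^4}\,q^n
=\frac{(q^5;q^5)_\infty(z^{\pm5}q^5;q^5)_\infty(z^{\pm10}q^5;q^5)_\infty}{(z^{\pm1}q;q)_\infty(z^{\pm2}q;q)_\infty(z^{\pm5}q;q)_\infty}.
\end{equation}
The coefficient of $z^mq^n$ counts the partitions of $n$ into parts colored by $\pm1,\pm2,\pm5$ such that the colors of the parts add up to $m$, each part occurs at most four times in each of the colors $\pm1,\pm2$, and there is no $a\in\N$ for which both $2a$ occurs in color $5$ and $3a$ occurs in color $-5$.
\item For $\ell=5$ and $i,j\in\{1,2\}$ we have
\[
\sum_{n\ge0}\frac{\birank_{5n+i+j}(z)}{[5]}\,q^n=B\big(z^5;q\big)\cdot\frac{\chi_i^\rho(z;q)}{[5]}\cdot\frac{\chi_j^\rho(z;q)}{[5]},
\]
and all three factors lie in $\N_0[z,z^{-1}][[q]]$.
\end{enumerate}
\end{theorem}

At $z=1$, formula \eqref{eq:product} is Ramanujan's identity $\sum p(5n+4)q^n=5(q^5;q^5)_\infty^5/(q;q)_\infty^6$. At $z=-1$ it is a result of Choi, Kang, and Lovejoy \cite{CKL}, and the divisibility that it exhibits is due to Garvan \cite{Garvan90}. In part (2) the new statement is the factorization. Non-negativity of the left-hand side also follows from the unimodality theorem of Zang and Zhang \cite{ZZ}.

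Our answer to the question of \cite{BMR} is incomplete in one respect. For the quotients in Theorem~\ref{thm:known}~(1), we describe each coefficient as a difference of two counts, so we do not obtain a new proof of its non-negativity. Moreover, Theorem~\ref{thm:abacus} is proved with generating functions. This leaves the following.

\begin{question}
Is there a direct bijection between partitions and marked abaci? In particular, is there a natural bijection from the partitions of $10$ to the Dyck paths of length $10$ which turns the crank into the centered major index?
\end{question}

The proof of Theorem~\ref{thm:main} uses neither modular forms nor a computer. As in \cite{ASD}, we compare poles of Lambert series and theta quotients, but we never specialize $z$ in the identity itself. After a normalization, the product $C(z^\ell;q^\ell)\chi^v_j(z;q^\ell)$ equals the sum of its polar parts in $z$. At most poles, the lattice sum in $\chi_j^v$ becomes the generating function of $\ell$-cores, and the residue matches that of the rank or crank. The other poles involve one unknown function of $q$, and the Residue Theorem forces it to vanish.

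Section~\ref{sec:prelim} contains the generating functions, the partial fraction lemma, and the special values of the characters that we need. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor}. Theorems~\ref{thm:abacus} and~\ref{thm:products} are proved in Sections~\ref{sec:abaci} and~\ref{sec:products}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<|q|<1$ and $\ell\ge5$ is prime. The letter $\omega$ denotes an $\ell$-th root of unity.

\subsection{Generating functions}
For odd $\kappa\in\N$ define the Appell sum
\[
L_\kappa(z;q):=\sum_{n\in\Z}\frac{(-1)^nq^{\frac{n(\kappa n+1)}2}}{1-zq^n}.
\]
We use the standard expansions (see \cite[Section 7]{Garvan88})
\begin{equation}\label{eq:appell}
R(z;q)=\frac{(1-z)L_3(z;q)}{(q;q)_\infty},\qquad C(z;q)=\frac{(1-z)L_1(z;q)}{(q;q)_\infty}.
\end{equation}
With $\theta(z;q):=(z;q)_\infty(z^{-1}q;q)_\infty$, the second says that $L_1(z;q)=(q;q)_\infty^2/\theta(z;q)$. For $a\in\Z$ we have
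\begin{equation}\label{eq:theta}
\theta(q^az;q)=(-z)^{-a}q^{-\frac{a(a-1)}2}\theta(z;q),
\end{equation}
and Jacobi's triple product identity reads
\begin{equation}\label{eq:JTP}
\theta(-x;q)=\frac1{(q;q)_\infty}\sum_{y\in\Z}x^yq^{\frac{y(y-1)}2}.
\end{equation}
In particular,
\begin{equation}\label{eq:atzero}
L_1(0;q)=0,\qquad L_3(0;q)=(q;q)_\infty.
\end{equation}
Finally, the operator
\[
U_rf(q):=\frac1\ell\sum_\omega\omega^{-r}f(\omega q)
\]
extracts from a power series the terms whose exponent is congruent to $r$ modulo $\ell$.

\subsection{Partial fractions}
If $H$ has at most a simple pole at $p\in\C^\times$, we write
\[
\varrho(p):=\lim_{z\to p}\Big(1-\frac zp\Big)H(z).
\]

\begin{lemma}\label{lem:pf}
Let $H$ be meromorphic on $\C^\times$ with only simple poles. Suppose that $H(Qz)=cz^dH(z)$, where $0<|Q|<1$, $c\ne0$, and $d\in\N$. Then
\[
H(z)=\sum_p\frac{\varrho(p)}{1-z/p}\qquad\text{and}\qquad\sum_p\varrho(p)=0,
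\]
where the sums run over the poles and converge absolutely.
\end{lemma}

\begin{proof}
For $n\in\Z$ we have $H(Q^nz)=c^nz^{dn}Q^{dn(n-1)/2}H(z)$. Choose a circle $|t|=t_0$ without poles. Then the maximum of $|H|$ on $|t|=|Q|^nt_0$ is $O(e^{-\alpha n^2})$ for some $\alpha>0$. The poles fall into finitely many orbits $Q^\Z p$, and the same bound holds for $\varrho(Q^np)$.

Now integrate $\frac{H(t)}{t-z}$ and $\frac{H(t)}t$ over the boundary of the annulus $|Q|^nt_0\le|t|\le|Q|^{-n}t_0$. Both integrals tend to zero as $n\to\infty$. Since the residue of $H$ at $p$ is $-p\varrho(p)$, the Residue Theorem gives the two claims.
\end{proof}

\subsection{Special values of the characters}
Let $v$ be balanced. Then $|v|^2$ is even because the entries sum to zero. It is divisible by $\ell$ because they form a complete residue system. Put
\[
F_j^v(z;q):=\frac{\chi_j^v(z;q)}{(q;q)_\infty},
\]
which is holomorphic for $z\in\C^\times$. By \eqref{eq:JTP},
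\begin{equation}\label{eq:CT}
F_j^v(z;q)=\big[x^j\big]\prod_{i=1}^\ell\theta(-xz^{v_i};q).
\end{equation}
In particular $F_0^v(1;q)=\sum_nc\phi_\ell(n)q^n$, by \cite[(5.14)]{Andrews}.

\begin{lemma}\label{lem:values}
Let $v$ be balanced and $0\le j\le h$.
\begin{enumerate}
\item For $a\in\Z$ we have $F_j^v(q^az;q)=q^{-a^2|v|^2/2}z^{-a|v|^2}F_j^v(z;q)$.
\item If $n\in\Z$ is not divisible by $\ell$, then
\[
q^{r_j}F_j^v\big(q^{-n};q^\ell\big)=\frac{q^{-\frac{n^2|v|^2}{2\ell}}}{(q;q)_\infty}.
\]
\item In $\Z[z,z^{-1}][[q]]$ we have $F_j^v\equiv0\pmod{[\ell]}$ for $j\neq0$, and
\[
F_0^v(z;q)\equiv\frac1{(q^\ell;q^\ell)_\infty}\pmod{[\ell]^2}.
\]
\end{enumerate}
\end{lemma}

Part (2) rests on the lattice formula for $\ell$-cores \cite{GKS}, which we rederive. Part (3) is a $z$-analogue of Andrews's congruence for $c\phi_\ell$ modulo $\ell^2$ \cite{Andrews}.

\begin{proof}
(1) Replace $y$ by $y-av$ in the lattice sum.

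(2) Set $u:=\ell y-nv-(j,\dots,j)$. As $y$ runs over the integer vectors with sum $j$, the vector $u$ runs over the integer vectors with sum zero and $u_i\equiv-nv_i-j\pmod\ell$ for all $i$. We have
\[
|u|^2=\ell^2|y|^2-2\ell n\,v\cdot y+n^2|v|^2-\ell j^2,
\]
so the exponent of $q$ attached to $y$ is
\[
\frac{\ell(|y|^2-j)}2-n\,v\cdot y=\frac{|u|^2}{2\ell}-\frac{n^2|v|^2}{2\ell}-\frac{j(\ell-j)}2.
\]
Therefore
\begin{equation}\label{eq:T}
F_j^v\big(q^{-n};q^\ell\big)=q^{-\frac{n^2|v|^2}{2\ell}-\frac{j(\ell-j)}2}\,T,\qquad T:=\frac1{(q^\ell;q^\ell)_\infty^\ell}\sum_uq^{\frac{|u|^2}{2\ell}}.
\end{equation}
The numbers $-nv_i-j$ form a complete residue system modulo $\ell$. Permuting the coordinates shows that $T$ does not depend on $v$, $j$, or $n$.

To compute $T$, take $v=\rho$, $j=0$, and $n=-1$. Since $\prod_{c=-h}^h\theta(-xq^c;q^\ell)=\theta(-xq^{-h};q)$, equations \eqref{eq:CT} and \eqref{eq:JTP} give $F_0^\rho(q;q^\ell)=1/(q;q)_\infty$. As $|\rho|^2=2\ell\delta$, we find $T=q^\delta/(q;q)_\infty$. Inserting this into \eqref{eq:T} proves (2).

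(3) Write $\prod_i(1+xz^{v_i})=\sum_{k=0}^\ell e_k(z)x^k$, so that $e_0=e_\ell=1$. At $z=\omega\ne1$ this product is $1+x^\ell$. Hence $[\ell]$ divides $e_k(z^{\pm1})$ for $0<k<\ell$. The product in \eqref{eq:CT} equals
\[
\prod_{a\ge0}\Big(\sum_ke_k(z)x^kq^{ak}\Big)\prod_{a\ge1}\Big(\sum_ke_k(z^{-1})x^{-k}q^{ak}\Big).
\]
Expand it by choosing one $k$ in each factor. A term contributing to $x^j$ with $1\le j\le h$ uses at least one $k\notin\{0,\ell\}$. A term contributing to $x^0$ uses either none or at least two. The terms which use none add up to $\theta(-x^\ell;q^\ell)$, whose constant term in $x$ is $1/(q^\ell;q^\ell)_\infty$.
\end{proof}

\section{The main identity}\label{sec:main}

\subsection{The setup}
We treat the rank, the crank, and the birank together. Let $k,\kappa\in\N$ with $\kappa$ odd, and let $v$ be a balanced vector with
\begin{equation}\label{eq:norm}
k|v|^2=\ell(\ell-\kappa).
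\end{equation}
Fix $j_1,\dots,j_k\in\{0,\dots,h\}$ and put $r:=r_{j_1}+\dots+r_{j_k}$. Let $\varepsilon:=1$ if all $j_i$ are zero, and $\varepsilon:=0$ otherwise. With $Q:=q^\ell$, define
\[
A(z;q):=\frac{L_\kappa(z;q)}{(q;q)_\infty^k},\qquad F(z):=\prod_{i=1}^kF^v_{j_i}(z;Q),\qquad H(z):=q^rz^hL_1\big(z^\ell;Q\big)F(z).
\]

\begin{proposition}\label{prop:main}
If $U_rA(0;q)=0$, then
\[
H(z)=U_rA(z;q)+\varepsilon q^rz^hA\big(z^\ell;Q^\ell\big).
\]
\end{proposition}

By \eqref{eq:theta} and Lemma~\ref{lem:values}~(1), the quotient $H(Qz)/H(z)$ is a non-zero constant times $z^{\ell^2-k|v|^2}=z^{\kappa\ell}$. The poles of $H$ are simple and lie among the points $p=\omega q^{-n}$ with $n\in\Z$. Thus Lemma~\ref{lem:pf} applies. From the series for $L_1$ we read off
\begin{equation}\label{eq:rho}
\varrho(p)=\frac1\ell(-1)^nQ^{\frac{n(n+1)}2}p^hq^rF(p)\qquad\text{if }p^\ell=Q^{-n}.
\end{equation}
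We evaluate this separately for $\ell\nmid n$ and $\ell\mid n$. Both computations use the following consequence of \eqref{eq:norm}:
\begin{equation}\label{eq:exponent}
\frac{\ell n(n+1)}2-hn-\frac{kn^2|v|^2}{2\ell}=\frac{n(\kappa n+1)}2.
\end{equation}

We write $L^*(z)$ for the part of $L_\kappa(z;q)$ with $\ell\mid n$, that is,
\[
L^*(z):=\sum_{a\in\Z}\frac{(-1)^aQ^{\frac{a(\kappa\ell a+1)}2}}{1-zQ^a}.
\]
It is unchanged under $q\mapsto\omega q$.

\subsection{The poles with $\ell\nmid n$}
For $p=q^{-n}$, equations \eqref{eq:rho} and \eqref{eq:exponent} and Lemma~\ref{lem:values}~(2) give
\[
\varrho\big(q^{-n}\big)=\frac{(-1)^nq^{\frac{n(\kappa n+1)}2}}{\ell\,(q;q)_\infty^k}.
\]
Since $\ell\nmid n$, the solutions of $p^\ell=Q^{-n}$ are the $\ell$ points $(\omega q)^{-n}$. Replacing $q$ by $\omega q$ leaves $Q$ fixed and multiplies $H$ by $\omega^r$. The last formula, applied to $\omega q$, therefore gives
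\[
\varrho\big((\omega q)^{-n}\big)=\omega^{-r}\,\frac{(-1)^n(\omega q)^{\frac{n(\kappa n+1)}2}}{\ell\,(\omega q;\omega q)_\infty^k}.
\]
We sum over $\omega$ and $n$. These poles contribute
\begin{equation}\label{eq:first}
U_r\left(\frac{L_\kappa(z;q)-L^*(z)}{(q;q)_\infty^k}\right)=U_rA(z;q)-L^*(z)\,U_r\left(\frac1{(q;q)_\infty^k}\right)
\end{equation}
to the partial fraction expansion of $H$.

\subsection{The poles with $\ell\mid n$}
Let $n=\ell a$. By Lemma~\ref{lem:values}~(1) and the divisibility of $|v|^2$ by $\ell$, we have $F(\omega q^{-n})=q^{-kn^2|v|^2/(2\ell)}F(\omega)$. So \eqref{eq:rho} and \eqref{eq:exponent} give
\[
\varrho\big(\omega q^{-n}\big)=\frac1\ell(-1)^nq^{\frac{n(\kappa n+1)}2}\omega^hq^rF(\omega).
\]
By Lemma~\ref{lem:values}~(3), $F(\omega)$ equals $E:=\varepsilon(Q^\ell;Q^\ell)_\infty^{-k}$ for $\omega\ne1$. Hence
\[
F(\omega)=E+\one_{\omega=1}\big(F(1)-E\big)
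\]
for all $\omega$. For the part coming from the first summand we use
\[
\frac1\ell\sum_\omega\frac{\omega^h}{1-\omega^{-1}zq^n}=\frac{z^hq^{hn}}{1-z^\ell q^{\ell n}},\qquad \frac{n(\kappa n+1)}2+hn=\ell^2\,\frac{a(\kappa a+1)}2.
\]
It follows that these poles contribute
\begin{equation}\label{eq:second}
\varepsilon q^rz^hA\big(z^\ell;Q^\ell\big)+\frac{q^r}\ell\big(F(1)-E\big)L^*(z).
\end{equation}

\subsection{Back to ranks and cranks}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Adding \eqref{eq:first} and \eqref{eq:second}, we obtain
\begin{equation}\label{eq:D}
\sum_p\frac{\varrho(p)}{1-z/p}=U_rA(z;q)+\varepsilon q^rz^hA\big(z^\ell;Q^\ell\big)+D\,L^*(z),
\end{equation}
where $D$ does not depend on $z$. This is a regrouping of an absolutely convergent series, and it is valid at $z=0$ as well. There the left-hand side vanishes by the second claim of Lemma~\ref{lem:pf}. The first term on the right vanishes by assumption, and the second vanishes because $h>0$. On the other hand, \eqref{eq:JTP} gives
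\[
L^*(0)=\big(Q^{\kappa\ell};Q^{\kappa\ell}\big)_\infty\,\theta\big(Q^{\frac{\kappa\ell+1}2};Q^{\kappa\ell}\big)\ne0.
\]
Thus $D=0$. For $z\ne0$ the left-hand side of \eqref{eq:D} is $H(z)$, by the first claim of Lemma~\ref{lem:pf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=1$, with $\kappa=3$ for the rank and $\kappa=1$ for the crank. Then $S(z;q)=(1-z)A(z;q)$ by \eqref{eq:appell}. The vectors in Table~\ref{tab} are balanced and have $|v|^2=10,28,20,42,110$, so \eqref{eq:norm} holds.

By \eqref{eq:atzero}, $A(0;q)$ is $0$ for the crank and $1$ for the rank. In the two rank cases no $r_j$ is divisible by $\ell$. Hence $U_rA(0;q)=0$ in all cases, and Proposition~\ref{prop:main} applies. Multiplying it by $q^{-r}z^{-h}(1-z^\ell)=q^{-r}(1-z)[\ell]$ gives
\[
C\big(z^\ell;Q\big)\chi_j^v(z;Q)=[\ell]\,q^{-r_j}U_{r_j}S(z;q)+\one_{j=0}\,S\big(z^\ell;Q^\ell\big).
\]
For $|z|=1$ all these functions are given by their power series. Since $r_j<\ell$, we have $q^{-r_j}U_{r_j}S(z;q)=\sum_{n\ge0}s_{\ell n+r_j}(z)Q^n$. This is \eqref{eq:main} with $Q$ in place of $q$.
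\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A Laurent polynomial with $f(w)=f(w^{-1})$ satisfies $f(w)\equiv f(1)$ modulo $(w-1)^2$. Taking $w=z^\ell$, we see that modulo $[\ell]^2$,
\[
C\big(z^\ell;q\big)\equiv\frac1{(q;q)_\infty},\qquad S\big(z^\ell;q^\ell\big)\equiv\frac1{(q^\ell;q^\ell)_\infty}.
\]
By Lemma~\ref{lem:values}~(3), the right-hand side of \eqref{eq:main} for $j=0$ is therefore divisible by $[\ell]^2$. This proves (1). Part (2) is the case $j=0$, $z=1$ of \eqref{eq:main}. Part (3) is its constant term in $q$, to which exactly the vectors $y\in\{0,1\}^\ell$ with sum $j$ contribute.
\end{proof}

\section{Abaci and proof of Theorem~\ref{thm:abacus}}\label{sec:abaci}

We use the one-point function of Bloch and Okounkov \cite{BO}, which in our notation is
\begin{equation}\label{eq:BO}
\sum_\lambda q^{|\lambda|}\sum_{a\ge1}w^{\lambda_a-a+1}=\frac{C(w;q)}{1-w^{-1}}.
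\end{equation}
Here $\lambda$ runs over all partitions, extended by parts equal to zero. In this section, each coefficient of a power of $q$ is expanded as a Laurent series in $w^{-1}$ or $z^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:abacus}]
The rows occupied on runner $c$ of an abacus form a set $\{\lambda_a-a+y_c:a\ge1\}$, for a unique partition $\lambda$ and a unique integer $y_c$. This runner contributes $y_c$ to the charge, $|\lambda|+\frac{y_c(y_c-1)}2$ to the size, and $cy_c$ to the moment.

We first count abaci of charge $j$ with a chosen bead on runner $c_0$, without requiring a mixed row. Let $z$ record the height and $q$ the size. We apply \eqref{eq:BO} with $w=z^\ell$ to runner $c_0$ and sum freely over the partitions on the other runners. The result is
\[
\frac{z^{-h}C(z^\ell;q)}{1-z^{-\ell}}\cdot\frac1{(q;q)_\infty^{\ell-1}}\sum_{y_{-h}+\dots+y_h=j}z^{\rho\cdot y+\ell y_{c_0}-j}q^{\frac{|y|^2-j}2}.
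\]
The exponent of $z$ in the sum is $v'\cdot y$, where $v'$ is obtained from $\rho$ by adding $\ell$ to the entry $c_0$ and then subtracting $1$ from every entry. For $c_0=-h$ this is a permutation of $\rho$. For $c_0=1-h$ its entries are $0,\pm1,\dots,\pm(h-1),\pm(h+1)$. In each case $v'$ is the vector $v$ of Table~\ref{tab}, up to order. Since $z^h(1-z^{-\ell})=(1-z^{-1})[\ell]$, the generating function equals
\[
\frac{C(z^\ell;q)\chi_j^v(z;q)}{(1-z^{-1})[\ell]}.
\]

An abacus without mixed rows has $\ell$ identical runners. Its charge is divisible by $\ell$, so it occurs only for $j=0$, and its moment is zero. By \eqref{eq:BO}, these abaci contribute $C(z^\ell;q^\ell)/((1-z^{-1})[\ell])$. Subtracting them and using Theorem~\ref{thm:main}, we obtain
\begin{equation}\label{eq:marked}
\sum_{\substack{\text{marked abaci}\\ \text{of charge }j}}z^{\text{height}}q^{\text{size}}
=\frac1{1-z^{-1}}\left(\sum_{n\ge0}s_{\ell n+r_j}(z)q^n+\one_{j=0}\,\frac{S(z^\ell;q^\ell)-C(z^\ell;q^\ell)}{[\ell]}\right).
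\end{equation}
The last term vanishes for the crank, and for the rank it involves only powers $q^n$ with $\ell\mid n$. Division by $1-z^{-1}$ turns coefficients into tail sums, so (1) follows.

Now let $j=0$. The charge is congruent modulo $\ell$ to the total number of beads in mixed rows, so there cannot be exactly one such row. Given a marked abacus, consider its first mixed row which does not contain the chosen bead. Let this row run through its string, and keep everything else fixed. The charge, the size, and the set of mixed rows do not change, while the moment takes $\ell$ consecutive values.

In this way the marked abaci of size $n$ are split into sets of $\ell$ elements with consecutive heights. The middle elements are exactly the central ones. Their generating function is therefore \eqref{eq:marked} divided by $[\ell]$, which proves (2).
\end{proof}

\begin{remark}
Stanton's modifications change the tail sums in Theorem~\ref{thm:abacus}~(2) by at most one. Indeed, they add $z^{h+1-N}-z^{N-h}$ to the generating function of the tail sums for the crank. For the rank they add $(z^{2-N}-z^{N-1})/[\ell]$, which has coefficients in $\{0,\pm1\}$ because $\ell\mid2N-3$.
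\end{remark}

\section{Product formulas and proof of Theorem~\ref{thm:products}}\label{sec:products}

For part (1) we follow Bailey's proof \cite{Bailey} of Ramanujan's identity, keeping one more variable. Define
\[
G(z;q):=\sum_{a\ge1}\Big(\frac a5\Big)\left(\frac{zq^a}{1-zq^a}-\frac{z^{-1}q^a}{1-z^{-1}q^a}\right),
\]
where $(\frac a5)$ is the Legendre symbol. The next lemma is a case of a classical evaluation of Lambert series (cf.\ \cite{Bailey}). We include the short proof.

\begin{lemma}\label{lem:lambert}
We have
\[
G(z;q)=q\big(z-z^{-1}\big)C(z;q)\,(q^5;q^5)_\infty(z^{\pm1}q^5;q^5)_\infty(z^{\pm2}q^5;q^5)_\infty.
\]
\end{lemma}

\begin{proof}
The right-hand side is
\[
P(z):=-qz^{-1}(q;q)_\infty(q^5;q^5)_\infty\frac{\theta(z;q^5)\theta(z^2;q^5)}{\theta(z;q)}.
\]
By \eqref{eq:theta} we have $P(q^5z)=P(z)$. The poles of $P$ are the points $q^a$ with $5\nmid a$, its zeros are the points with $z^2\in q^{5\Z}$, and all of them are simple.

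The function $G$ has the same simple poles. Shifting the summation index gives
\[
G(q^5z;q)-G(z;q)=-\sum_{a=1}^4\Big(\frac a5\Big)\left(\frac{zq^a}{1-zq^a}+\frac1{zq^a-1}\right)=\sum_{a=1}^4\Big(\frac a5\Big)=0.
\]
Together with $G(z^{-1};q)=-G(z;q)$, this shows that $G$ vanishes whenever $z^2\in q^{5\Z}$. Hence $G/P$ is holomorphic on the compact torus $\C^\times/q^{5\Z}$, and so it is constant.

As $z\to q^{-1}$ we have $(1-zq)G(z;q)\to1$ and $\theta(z;q)/(1-zq)\to-q^{-1}(q;q)_\infty^2$. Moreover
\[
\theta(q^{-1};q^5)\theta(q^{-2};q^5)=q^{-3}\frac{(q;q)_\infty}{(q^5;q^5)_\infty}.
\]
Thus $(1-zq)P(z)\to1$, and the constant is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Let $\ell=5$ and $Q=q^5$.

(1) For $|z|=1$ we have
\[
G(z;q)=\sum_{a,b\ge1}\Big(\frac a5\Big)\big(z^b-z^{-b}\big)q^{ab}.
\]
A non-zero term with $5\mid ab$ has $5\mid b$. Hence $U_0G(z;q)=G(z^5;Q)$. We apply Lemma~\ref{lem:lambert} to both sides and cancel $Q$, which gives
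\begin{multline*}
\big(z-z^{-1}\big)(Q;Q)_\infty(z^{\pm1}Q;Q)_\infty(z^{\pm2}Q;Q)_\infty\sum_{n\ge0}\crank_{5n+4}(z)Q^n\\
=\big(z^5-z^{-5}\big)\frac{(Q;Q)_\infty}{(z^{\pm5}Q;Q)_\infty}(Q^5;Q^5)_\infty(z^{\pm5}Q^5;Q^5)_\infty(z^{\pm10}Q^5;Q^5)_\infty.
\end{multline*}
This is \eqref{eq:product} with $Q$ in place of $q$.

For the interpretation, we group the factors on the right of \eqref{eq:product}. For $c\in\{\pm1,\pm2\}$ and $a\in\N$, the factor $(1-z^{5c}q^{5a})/(1-z^cq^a)$ allows the part $a$ at most four times in color $c$. The factor
\[
\frac{1-q^{5a}}{(1-z^5q^{2a})(1-z^{-5}q^{3a})}
\]
allows any number of parts $2a$ in color $5$, or any number of parts $3a$ in color $-5$, but not both kinds. The remaining factors allow all other parts in the colors $\pm5$ without restriction.

(2) We apply Proposition~\ref{prop:main} with $k=2$, $\kappa=1$, $v=\rho$, and $(j_1,j_2)=(i,j)$. Condition \eqref{eq:norm} reads $2\cdot10=5\cdot4$. We have $A(0;q)=0$, $\varepsilon=0$, $r=i+j$, and $(1-z)A(z;q)=B(z;q)$. As in the proof of Theorem~\ref{thm:main}, we obtain
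\[
[5]\sum_{n\ge0}\birank_{5n+i+j}(z)q^n=B\big(z^5;q\big)\chi_i^\rho(z;q)\chi_j^\rho(z;q).
\]

It remains to show that $\chi_j^\rho/[5]$ has non-negative coefficients. Each coefficient of a power of $q$ in $\chi_j^\rho$ is divisible by $[5]$, by Lemma~\ref{lem:values}~(3). It is also the character of a finite-dimensional $\mathfrak{sl}_5$-module at $\operatorname{diag}(z^{-2},\dots,z^2)$. Restricting to the principal $\mathfrak{sl}_2$ shows that it is a sum of polynomials $z^{-d}+\dots+z^d$ with $d\in\N_0$, and so it is symmetric and unimodal. By \cite[Lemma 3.1]{BGRT}, a symmetric unimodal Laurent polynomial which is divisible by $[\ell]$ has a quotient with non-negative coefficients. This completes the proof.
\end{proof}

\end{document}
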